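# A short proof of the omnidirectional trace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eymard, Gallouët, Maltese, Oger and Vincent constructed directional traces on an arbitrary bounded open set $\Omega\subset\mathbb R^d$ and proved an integration-by-parts formula for them. They showed that the $H^1$ functions whose trace is independent of the direction form a closed subspace $H^1_{\rm tr}(\Omega)$. We give a short proof of this theorem from Fubini's theorem, mollification and calculus on an interval. Existence and closedness come from the same pointwise limit argument, and neither needs a measure on the boundary. We also give an elementary example, in every dimension, in which $H^1_{\rm tr}(\Omega)$ is strictly larger than the closure of $H^1(\Omega)\cap C(\overline\Omega)$. For $d=1$ this corrects a claimed equality, and we determine exactly when that equality holds.

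## 1. The theorem

Throughout, $\Omega\subset\mathbb R^d$, $d\ge1$, is a nonempty bounded open set of diameter $D$. No regularity is assumed, and all functions are real-valued. For a unit vector $\theta$, let
$$W_\theta=\{u\in L^2(\Omega):\partial_\theta u\in L^2(\Omega)\},\qquad \|u\|_\theta^2=\int_\Omega \big(u^2+(\partial_\theta u)^2\big)\,dx,$$
where $\partial_\theta$ is the distributional derivative in the direction $\theta$. The following notions are those of [1, 2].

**Chords.** A *$\theta$-line* is a line $L_y=y+\mathbb R\theta$ with $y\in\theta^\perp$. "Almost every line" refers to Lebesgue measure in $y$. For $d=1$ there is a single line, of mass one.

A *$\theta$-chord* is a connected component $C$ of some $\Omega\cap L_y$. It is an open segment of length $|C|\in(0,D]$. Oriented by $\theta$, it has an initial point $C^-$ and a terminal point $C^+$, both in $\partial\Omega$. A property holds for *almost every chord* if it holds for all chords of almost every line. If $u|_C\in H^1(C)$, we write $u_C$ for its continuous representative on $\overline C$.

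**Traces.** A function $g:\partial\Omega\to\mathbb R$ is a *$\theta$-trace* of $u\in W_\theta$ if, for almost every $\theta$-line $L$,
$$u\in H^1(\Omega\cap L)\quad\text{and}\quad g(C^+)=u_C(C^+)\ \text{ for every chord } C\subset L.$$
No measurability is required of $g$. By Fubini's theorem, the definition does not depend on the representative of $u$.

The space $H^1_{\rm tr}(\Omega)$ consists of the $u\in H^1(\Omega)$ for which one function $g$ is a $\theta$-trace for *every* $\theta$. We write $\widetilde H^1(\Omega)$ for the closure of $H^1(\Omega)\cap C(\overline\Omega)$ in $H^1(\Omega)$.

**Measures.** For $x$ in a $\theta$-chord $C$, put $\Phi_{\pm\theta}(x)=C^\pm$ and $\delta_\theta(x)=|C^+-x|$. For $t\geq0$ the set
$$\{\delta_\theta>t\}=\{x: x+[0,t]\theta\subset\Omega\}$$
is open, by compactness of the segment. So $\delta_\theta$ and $\Phi_\theta(x)=x+\delta_\theta(x)\theta$ are Borel. The *directional measure* $\mu_\theta$ on $\partial\Omega$ is the image under $\Phi_\theta$ of Lebesgue measure on $\Omega$.

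Each $z\in\partial_\theta\Omega:=\Phi_\theta(\Omega)$ is the terminal point of exactly one chord. We denote the initial point of that chord by $\hat z$.

**Theorem 1** ([1, 2]). *For every unit vector $\theta$, the following hold.*

**(a)** *Every $u\in W_\theta$ has a Borel $\theta$-trace $\gamma_\theta u$. The $\theta$-traces of $u$ are exactly the functions equal to $\gamma_\theta u$ $\mu_\theta$-almost everywhere.*

**(b)** *For $u\in W_\theta$,*
$$\int_{\partial\Omega}(\gamma_\theta u)^2\,d\mu_\theta\le(1+D)\,\|u\|_\theta^2 .$$

**(c)** *For $u,v\in W_\theta$,*
$$\int_\Omega(u\,\partial_\theta v+v\,\partial_\theta u)\,dx=\int_{\partial_\theta\Omega}\frac{\gamma_\theta u(z)\,\gamma_\theta v(z)-\gamma_{-\theta}u(\hat z)\,\gamma_{-\theta}v(\hat z)}{|z-\hat z|}\,d\mu_\theta(z),\tag{1}$$
*and the right-hand integral converges absolutely.*

*Moreover:*

**(d)** *$H^1_{\rm tr}(\Omega)$ is a closed subspace of $H^1(\Omega)$, hence a Hilbert space.*

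**(e)** *The common trace $g=\operatorname{tr}u$ of $u\in H^1_{\rm tr}(\Omega)$ is unique up to a set that is $\mu_\theta$-negligible for every $\theta$. The operator $\operatorname{tr}$ is linear, and it is continuous for the norm $\|g\|_*=\sup_\theta\|g\|_{L^2(\mu_\theta)}$. For $u,v\in H^1_{\rm tr}(\Omega)$ and every $\theta$, formula (1) holds with $\operatorname{tr}$ in place of $\gamma_{\pm\theta}$.*

**(f)** *$H^1_0(\Omega)\subset\ker\operatorname{tr}\subset\widetilde H^1(\Omega)\subset H^1_{\rm tr}(\Omega)$.*

In [2, Definition 3.2], $H^1_{\rm tr}(\Omega)$ is defined by requiring that $g=\gamma_\theta u$ $\mu_\theta$-a.e. for every $\theta$ and that $\|g\|_*<\infty$. By (a) and (b), this is the same space as above.

## 2. Previous work and what is new

Eymard, Gallouët, Maltese and Vincent [1] proved the existence of the traces, formula (1) and closedness. The latest treatment is by Eymard, Gallouët, Maltese and Oger [2]. Theorem 1 comprises their Theorems 2.3, 2.6, 2.9 and 3.3, Corollary 3.4, and the trace inequality of Proposition 2.7. Their constant in (b) is $2\max(1,D^2)$, which is at least $1+D$. I know of no other proof.

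The main contribution here is the proof in Section 3. It removes four parts of the argument in [2].

1. **The local construction of the trace.** In [2, Theorem 2.3], one covers $\Omega$ by rational boxes, compares one-dimensional mollifications of $u$ and of a primitive in each box, and assembles several layers of exceptional sets. Here the trace is an iterated limit of continuous functions, formula (4). This gives existence and Borel measurability together.

2. **The auxiliary Banach space.** In [2], closedness rests on the measures $\mu_\theta$, the trace inequality and a completeness theorem for $L^p$ spaces over a family of measures (Appendix C). Our proof of (d) uses none of these. It repeats the limit argument used for existence.

3. **Measurability of projections.** The description of null sets in [2, Lemma B.6] uses the theorem that projections of Borel sets are Lebesgue measurable. We need only Tonelli's theorem.

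4. **The estimates preceding (1).** Absolute convergence is obtained in [2] by polarisation, from separate estimates for sums and differences of opposite traces (Proposition 2.8, Lemmas A.1 and B.8). Here it is the inequality $|\int_C h|\le\int_C|h|$.

Section 4 treats the last inclusion in (f). Its possible strictness is shown in [2, Lemmas 4.1 and 4.3] using cones over a Cantor set and a multiscale estimate. We give a much simpler example that works in every dimension. For $d=1$ it shows that the equality $\widetilde H^1(\Omega)=H^1_{\rm tr}(\Omega)$, asserted in the abstract and Theorem 3.9 of [2], is false in general. Proposition 3 gives the correct statement.

The tools are classical. Passing from fast $L^2$ convergence to convergence on almost every line is the simplest case of Fuglede's lemma [3]. Its use with mollifiers is the standard route to absolute continuity on lines [4, §4.9.2]. Its use for closedness is in the spirit of [3] and of Shanmugalingam's proof that Newtonian spaces are complete [5]. Traces weighted by chord length are familiar in transport theory on regular domains [6]. No result of [1–6] is assumed below.

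## 3. Proof of Theorem 1

We use three textbook facts about a bounded open interval $J$ [7, §8.2]:

- $H^1(J)$ is complete;
- $H^1(J)$ embeds continuously in $C(\overline J)$;
- the product rule and the fundamental theorem of calculus hold in $H^1(J)$.

For a real sequence, let $\operatorname{Lim}a_n$ be its limit if it converges in $\mathbb R$, and $0$ otherwise. Applied pointwise to Borel functions, $\operatorname{Lim}$ gives a Borel function.

Steps 1 and 2 both rest on the following observation. For every $\theta$,
$$\sum_n\|w_n\|_{L^2(\Omega)}^2<\infty\quad\Longrightarrow\quad \|w_n\|_{L^2(\Omega\cap L)}\to0\ \text{ for almost every $\theta$-line } L. \tag{2}$$
Indeed, by Tonelli's theorem $\sum_n\|w_n\|^2_{L^2(\Omega\cap L_y)}$ has a finite integral in $y$, so it is finite for almost every $y$. Note that the hypothesis of (2) does not involve $\theta$.

### Step 1. Existence of a Borel trace

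Let $u\in W_\theta$ and $f=\partial_\theta u$, both extended by zero to $\mathbb R^d$. Let $u_n,f_n\in C^\infty(\mathbb R^d)$ be their mollifications at radii $\varepsilon_n\to0$, chosen so that
$$\sum_n\big(\|u_n-u\|_{L^2(\Omega)}^2+\|f_n-f\|_{L^2(\Omega)}^2\big)<\infty .$$
Testing the definition of $\partial_\theta u$ with the translated mollifier gives $\partial_\theta u_n(x)=f_n(x)$ whenever $x\in\Omega$ and $\operatorname{dist}(x,\partial\Omega)>\varepsilon_n$.

By Fubini's theorem and (2), on almost every $\theta$-line $L$ we have $u,f\in L^2(\Omega\cap L)$, with $u_n\to u$ and $f_n\to f$ in that space. Fix such a line, and let $J$ be an open segment with $\overline J\subset\Omega\cap L$.

For large $n$ we have $u_n'=f_n$ on $J$. Hence $(u_n)$ is Cauchy in $H^1(J)$, its limit is $u$, and $u'=f$ on $J$. In particular, $u_n$ converges uniformly on $J$ to the continuous representative of $u$. Since $J$ is arbitrary and $u,f\in L^2(\Omega\cap L)$, we obtain
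$$u\in H^1(\Omega\cap L)\quad\text{and}\quad u'=\partial_\theta u\ \text{ on }\Omega\cap L,\qquad\text{for almost every $\theta$-line }L. \tag{3}$$

Moreover, the Borel function $U=\operatorname{Lim}u_n$ equals $u_C$ on every chord $C$ of such a line. For $z\in\partial\Omega$ define
$$\gamma_\theta u(z)=\operatorname*{Lim}_{k\to\infty}U(z-\theta/k)=\operatorname*{Lim}_{k\to\infty}\ \operatorname*{Lim}_{n\to\infty}\,u_n(z-\theta/k). \tag{4}$$
This function is Borel. If $z=C^+$ for one of these chords, then $z-\theta/k\in C$ for large $k$, so $\gamma_\theta u(z)=u_C(C^+)$. Thus $\gamma_\theta u$ is a $\theta$-trace of $u$.

### Step 2. Closedness

A linear combination of $\theta$-traces is a $\theta$-trace of the corresponding linear combination. So $H^1_{\rm tr}(\Omega)$ is a subspace.

Let $u$ lie in its closure. Choose $u_n\in H^1_{\rm tr}(\Omega)$ with $\sum_n\|u_n-u\|^2_{H^1(\Omega)}<\infty$, and let $g_n$ be a trace of $u_n$ in all directions. Put
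$$g=\operatorname{Lim}g_n\quad\text{on }\partial\Omega .$$

Now fix any $\theta$. Apply (2) to $u_n-u$ and to $\partial_\theta(u_n-u)$, and apply (3) to $u$ and each $u_n$. After discarding countably many null sets of lines, every remaining $\theta$-chord $C$ satisfies
$$u_n\to u\ \text{ in }H^1(C),\qquad g_n(C^+)=(u_n)_C(C^+)\ \text{ for all }n.$$
Evaluation at $C^+$ is continuous on $H^1(C)$, so $g(C^+)=u_C(C^+)$. Hence $g$ is a $\theta$-trace of $u$. Since $g$ was defined before $\theta$ was chosen, $u\in H^1_{\rm tr}(\Omega)$. This proves (d).

### Step 3. The measure $\mu_\theta$ and its null sets

Every chord has length greater than $1/k$ for some $k$, so
$$\partial_\theta\Omega=\bigcup_{k\ge1}\big(\{\delta_\theta=1/k\}+\theta/k\big).$$
On the $k$-th set, $\hat z=\Phi_{-\theta}(z-\theta/k)$. Thus the set $\partial_\theta\Omega$ and the map $z\mapsto\hat z$ are Borel.

Let $\varphi$ be a Borel function on $\partial\Omega$ that is nonnegative or $\mu_\theta$-integrable. Since $\varphi\circ\Phi_\theta$ is constant on each chord, Fubini's theorem gives
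$$\int_{\partial\Omega}\varphi\,d\mu_\theta=\int_\Omega\varphi\circ\Phi_\theta\,dx=\int_{\theta^\perp}\sum_{C\subset L_y}|C|\,\varphi(C^+)\,dy. \tag{5}$$

We claim that, for every set $B\subset\partial\Omega$,
$$B\text{ is $\mu_\theta$-negligible}\iff C^+\notin B\text{ for almost every $\theta$-chord }C. \tag{6}$$
For Borel $B$, take $\varphi=\mathbf 1_B$ in (5) and use $|C|>0$. The forward implication for arbitrary $B$ follows by inclusion.

For the converse, choose a Borel null set $N\subset\theta^\perp$ containing the parameters of the exceptional lines. Then $B$ lies in the Borel set
$$(\partial\Omega\setminus\partial_\theta\Omega)\cup\big(\partial\Omega\cap(N+\mathbb R\theta)\big),$$
which is $\mu_\theta$-null by the Borel case. This proves (6).

A function $g$ is a $\theta$-trace of $u$ exactly when $g(C^+)=\gamma_\theta u(C^+)$ for almost every chord. So (6), with $B=\{g\ne\gamma_\theta u\}$, completes the proof of (a).

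### Step 4. The trace inequality and integration by parts

Let $u,v\in W_\theta$. The $(-\theta)$-chords are the $\theta$-chords with reversed orientation. Thus, on almost every $\theta$-chord $C$, we have $\gamma_{\pm\theta}u(C^\pm)=u_C(C^\pm)$ and $u'=\partial_\theta u$, and likewise for $v$. Identify such a chord with $(0,\ell)$, where $\ell=|C|\le D$. Then
$$|C|\,\gamma_\theta u(C^+)^2=\int_0^\ell(t\,u^2)'\,dt=\int_0^\ell(u^2+2t\,uu')\,dt\le(1+D)\int_C\big(u^2+(\partial_\theta u)^2\big).$$
Sum over the chords of $L_y$ and integrate in $y$. By (5), this gives (b).

Next let $h=u\,\partial_\theta v+v\,\partial_\theta u\in L^1(\Omega)$. Let $G$ be the integrand on the right of (1), extended by zero outside $\partial_\theta\Omega$. It is Borel by Step 3. On the same chords,
$$|C|\,G(C^+)=(u_Cv_C)(C^+)-(u_Cv_C)(C^-)=\int_C h. \tag{7}$$
In particular $|C|\,|G(C^+)|\le\int_C|h|$. Applying (5) to $|G|$ gives
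$$\int_{\partial\Omega}|G|\,d\mu_\theta\le\int_\Omega|h|\,dx<\infty.$$
We may therefore apply (5) to $G$, and (7) yields (1). This proves (c).

### Step 5. The remaining assertions

Uniqueness and linearity of $\operatorname{tr}$ follow from (a). By (a) and (b),
$$\|\operatorname{tr}u\|_*^2\le(1+D)\|u\|^2_{H^1(\Omega)}.$$
For almost every $\theta$-chord we have $\operatorname{tr}u(C^\pm)=\gamma_{\pm\theta}u(C^\pm)$, and likewise for $v$. By (6), replacing $\gamma_{\pm\theta}$ by $\operatorname{tr}$ changes $G$ only on a $\mu_\theta$-negligible set. This proves (e).

If $u\in H^1(\Omega)\cap C(\overline\Omega)$, then by (3) and continuity $u|_{\partial\Omega}$ is a trace of $u$ in every direction. Hence (d) gives $\widetilde H^1(\Omega)\subset H^1_{\rm tr}(\Omega)$, and continuity of $\operatorname{tr}$ gives $H^1_0(\Omega)\subset\ker\operatorname{tr}$.

Finally, suppose $\operatorname{tr}u=0$. By (e),
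$$\int_\Omega u\,\partial_\theta v\,dx=-\int_\Omega v\,\partial_\theta u\,dx\qquad\text{for all }v\in C_c^\infty(\mathbb R^d)\text{ and all }\theta.$$
So the extension of $u$ by zero belongs to $H^1(\mathbb R^d)$. Its mollifications are continuous on $\overline\Omega$ and converge to $u$ in $H^1(\Omega)$. Hence $u\in\widetilde H^1(\Omega)$, which proves (f). ∎

## 4. Strictness of the inclusion $\widetilde H^1(\Omega)\subset H^1_{\rm tr}(\Omega)$

**Proposition 2.** *Let $d\ge1$, let $Z=\{0\}\cup\{\pm1/n:n\ge2\}$, and let*
$$\Omega=\{x\in(-1,1)^d:x_1\notin Z\}.$$
*Then $\sigma(x)=\operatorname{sign}x_1$ belongs to $H^1_{\rm tr}(\Omega)\setminus\widetilde H^1(\Omega)$.*

*Proof.* The function $\sigma$ is constant on the closure of each component of $\Omega$. So it belongs to $H^1(\Omega)$, with zero gradient, and $\sigma|_{\partial\Omega}$ is a trace of it in every direction.

Let $v\in H^1(\Omega)\cap C(\overline\Omega)$, and note that $\overline\Omega=[-1,1]^d$. By (3), for almost every $y\in(-1,1)^{d-1}$ the continuous function
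$$t\longmapsto v(t,y)-\int_0^t\partial_1v(s,y)\,ds$$
is constant on each component of $(-1,1)\setminus Z$. (For $d=1$, omit $y$.) By continuity at the points $\pm1/n$, and then at $0$, it is constant on $(-1,1)$. Therefore
$$|v(t,y)-v(-t,y)|\le\int_{-1}^1|\partial_1v(s,y)|\,ds\qquad(0<t<1).$$
Integrating in $t$ and $y$ gives
$$\Big|\int_\Omega\sigma v\,dx\Big|\le\int_\Omega|\partial_1v|\,dx .$$
This inequality passes to limits in $H^1(\Omega)$, so it holds for all $v\in\widetilde H^1(\Omega)$. It fails for $v=\sigma$, where it would read $2^d\le0$. ∎

Now let $d=1$, and let $\Omega^*$ be the open set obtained by adding to $\Omega$ the isolated points of $\mathbb R\setminus\Omega$. The proof of [2, Theorem 3.9] assumes that the components of $\Omega^*$ have pairwise disjoint closures. This fails in Proposition 2, where $\Omega^*=(-1,0)\cup(0,1)$.

That assumption is exactly the condition needed. The sufficiency part below uses Cantor staircases, as [2] does.

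**Proposition 3.** *For a bounded open set $\Omega\subset\mathbb R$, we have $\widetilde H^1(\Omega)=H^1_{\rm tr}(\Omega)$ if and only if no two components of $\Omega^*$ share an endpoint.*

*Proof.* The points of $\Omega^*\setminus\Omega$ are exactly the common endpoints of two components of $\Omega$, and they do not accumulate in $\Omega^*$. A function $u\in H^1(\Omega)$ has one trace for both directions if and only if its one-sided limits agree at each of these points. Thus $H^1_{\rm tr}(\Omega)=H^1(\Omega^*)$, with the same norm.

Suppose that two components of $\Omega^*$ share an endpoint. The jump at that point is a nonzero continuous linear functional on $H^1(\Omega^*)$. It vanishes on $H^1(\Omega)\cap C(\overline\Omega)$, so $\widetilde H^1(\Omega)\neq H^1_{\rm tr}(\Omega)$.

Otherwise, the closed set $P=\mathbb R\setminus\Omega^*$ has no isolated points. The functions that vanish outside a single component of $\Omega^*$ span a dense subspace of $H^1(\Omega^*)$. It therefore suffices to approximate one such function $u$. Let $(a,b)$ be its component, and take $u$ continuous on $[a,b]$.

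Let $\varepsilon>0$. The sets $P\cap(a-\varepsilon,a)$ and $P\cap(b,b+\varepsilon)$ are nonempty Polish spaces without isolated points. Every such space contains a homeomorphic copy of the Cantor set [8, Theorem 6.2]. So these two sets carry atomless probability measures $\nu_-$ and $\nu_+$ respectively. Define
$$v(x)=\begin{cases}u(a)\,\nu_-((-\infty,x]),&x<a,\\ u(x),&a\le x\le b,\\ u(b)\,\nu_+([x,\infty)),&x>b.\end{cases}$$
Then $v$ is continuous on $\mathbb R$, constant on every other component of $\Omega^*$, and zero outside $(a-\varepsilon,b+\varepsilon)$. Hence $v\in H^1(\Omega)\cap C(\overline\Omega)$ and
$$\|v-u\|_{H^1(\Omega)}^2\le\varepsilon\,\big(u(a)^2+u(b)^2\big).$$
Letting $\varepsilon\to0$ gives $u\in\widetilde H^1(\Omega)$. ∎
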